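# Odd sun systems: a short proof for all orders v ≥ 6k, and the prime case

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *k-sun* is a k-cycle with a pendant edge at each vertex. Buratti, Pasotti and Traetta proved that, for odd k, the necessary conditions for decomposing K_v into k-suns are sufficient for v ≥ 6k provided they are sufficient for 2k < v < 6k. They also settled the case of prime k. We give a short proof of both theorems and remove the hypothesis from the first. We write down little more than the cycles, and a stable-matching argument attaches the remaining edges.

## 1. Introduction

A *k-sun system of order v* is a partition of the edges of K_v into k-suns. A k-sun has 2k vertices and 2k edges, so for v > 1 such a system can exist only if

$$v\ge 2k\quad\text{and}\quad 4k\mid v(v-1).$$

We call these orders *admissible*. Buratti, Pasotti and Traetta [1] conjectured that every admissible order occurs.

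**Known results.** Wilson's theorem [9] gives this when v is sufficiently large in terms of k. The conjecture holds for k = 3 [3], for k = 5 [2], for k = 4, 6, 8 [7], and for k = 10, 14 and powers of 2 [4]. For general odd k, the best results I know are the two main theorems of [1]:

- **Reduction** [1, Theorem 1.1]. For odd k ≥ 3, the conjecture holds if and only if it holds for 2k < v < 6k.
- **Prime case** [1, Theorem 1.2]. The conjecture holds when k is an odd prime.

**What is new.** We prove the following.

**Theorem A.** *For every odd k ≥ 3 and every admissible v ≥ 6k, there is a k-sun system of order v.*

**Theorem B.** *For every odd prime p and every admissible v, there is a p-sun system of order v.*

Since v = 2k is not admissible, Theorem A implies the reduction theorem. It is stronger, because it assumes nothing about smaller orders, and to my knowledge it is new for composite k. Theorem B is the prime case of [1], with a new proof. We do not settle the range 2k < v < 6k for composite k.

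The reduction in [1] is recursive. It rests on five separate constructions of sun systems with a hole, on results of Hoffman, Lindner and Rodger about cycle systems, and on Hamilton decompositions of Cayley graphs. It also needs six exceptional designs and the earlier solutions for k = 3 and 5. We use none of these. For k ≥ 5, Theorem A comes from one three-row table. The only results we quote are two textbook theorems.

- **König's theorem.** The edges of a d-regular bipartite graph can be partitioned into d perfect matchings.
- **The Gale–Shapley theorem** [5]. Suppose each vertex of a bipartite graph strictly ranks its incident edges. Then there is a *stable* matching: every edge outside the matching has an end that prefers an edge of the matching to it.

**Sources of ideas.** Lemma 1 is a special case of Galvin's list edge-colouring theorem [6], and we include his argument. Lo Faro and Tripodi [8] used edge colourings to add pendant edges to triangles. Zigzag paths and difference methods are classical, going back to Walecki, Bose and Rosa. In Section 5, the idea of using up leftover differences with suns invariant under a group of order p is taken from [1, Section 6].

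## 2. Notation and two lemmas

Throughout, k = 2ℓ+1 ≥ 3 and v is admissible, so v ≡ 0 or 1 (mod 4). Intervals [a,b] consist of integers. Let η = 1 if v is even and η = 0 if v is odd, and put

$$M=\lfloor v/4\rfloor,\qquad N=v-\eta=4M+1-2\eta .$$

Then v(v−1) = 4MN, so **k divides MN**.

The vertex set of K_v is ℤ_N, together with a vertex ∞ if η = 1. The *length* of an edge xy in ℤ_N is the unique d ∈ [1, 2M−η] with y−x ≡ ±d (mod N). An arc of length d is *forward* if it has the form x → x+d. A *d-regular digraph* is an orientation of a simple graph on ℤ_N with all in-degrees and out-degrees equal to d. The forward arcs of any one length form a 1-regular digraph.

The *width* of a graph with integer vertices is its largest vertex minus its smallest. A graph of width less than N/2 embeds in ℤ_N, and its edge xy then has length |x−y|. Suppose the edges of several such graphs all have different lengths. Then their translates by ℤ_N partition the edges of those lengths.

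A *partial sun* is a k-sun with some or all of its leaves deleted. A cycle vertex without a leaf is *bare*.

**Lemma 1 (attaching leaves).** *Let 𝓕 be a family of partial suns in K_v and let D be a d-regular digraph, all pairwise edge-disjoint. Suppose that*

1. *each vertex of ℤ_N is bare in exactly d members of 𝓕, and ∞ is bare in none;*
2. *no arc of D goes from a bare vertex of a member of 𝓕 to a vertex of the same member.*

*Then the edges of 𝓕 and D together can be partitioned into k-suns.*

*Proof.* View D as a d-regular bipartite graph between tails and heads. By König's theorem, label the arcs with 1, …, d so that arcs with a common tail, or with a common head, have different labels. Tails prefer larger labels and heads prefer smaller ones. Say that f *beats* e if their common tail or common head prefers f. An arc labelled i is beaten by exactly (d−i)+(i−1) = d−1 arcs.

Take the members F of 𝓕 in turn. Among the still unassigned arcs whose tails are bare in F, choose a stable matching and assign its arcs to F. An arc that is never assigned takes part in d rounds. In each of them it is beaten by an arc assigned in that round, so it is beaten by d different arcs. This is impossible, so every arc is assigned.

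The d arcs leaving a vertex x go to d different members in which x is bare. Hence each F receives exactly one arc at each of its bare vertices. The heads of these arcs are distinct, and by condition 2 they lie outside F. So these arcs complete F to a k-sun. ∎

**Lemma 2 (partial orbits).** *Let C be a k-cycle of width less than N/2 whose vertices form a complete residue system modulo k. Let 0 ≤ r ≤ k with r ≡ M (mod k). Then there is a set T ⊆ ℤ_N such that each vertex of ℤ_N lies in C+t for exactly r values t ∈ T, and hence for exactly k−r values t ∉ T.*

*Proof.* Let a = gcd(k,N) and b = k/a. Since k divides MN, b divides M, and so b divides r. Let T consist of the elements of ℤ_N whose residue modulo a lies in [0, r/b−1]. Each residue modulo a occurs b times among the vertices of C. So for every x there are exactly b·(r/b) = r vertices u of C with x−u ∈ T. ∎

## 3. Proof of Theorem A for k ≥ 5

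Let k ≥ 5. For now assume only that v ≥ 4k, and write

$$M=qk+r,\qquad q\ge1,\quad 0\le r<k .$$

We need MN/k = qN + rN/k suns. They will grow from all translates of q partial suns P_0, …, P_{q−1}, and from a fraction r/k of the translates of one cycle C. The other translates of C will be broken up into pendant edges.

### The base graphs

For j ≥ 0, let B_j = [jk+2, jk+k−1], and let W_j be the zigzag path

$$0,\ \ jk+k-1,\ \ 1,\ \ jk+k-2,\ \ \dots,\ \ \ell-1,\ \ jk+\ell+1 .$$

It has k−1 vertices and one edge of each length in B_j. Any two of its vertices differ by an element of [1, ℓ−1] ∪ B_j.

Put g = 2 if q = 1, and g = 2q−1 if q ≥ 2. Each base graph is obtained by joining both ends of a zigzag path to a new vertex, the *apex*, to form a k-cycle. In each P_j the apex also carries a leaf. The first row of the table applies to all j ∈ [0, q−1], except that P_0 is given by the second row when q ≥ 2. In the first row, s = 2q−1−2j.

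| graph | path | apex | leaf | lengths of the edges at the apex |
|---|---|---|---|---|
| P_j | W_j | −sk | 1−k | sk, (s−1)k+1, (2q−1−j)k+ℓ+1 |
| P_0 (q ≥ 2) | W_0 | −(g−1)k−1 | −1 | (g−1)k, (g−1)k+1, (g−1)k+ℓ+2 |
| C | W_g | (g−1)k+ℓ | none | k+1, (g−1)k+ℓ |

*The lengths |x−y| of all edges of these graphs are distinct.* The paths use B_0, …, B_{q−1} and B_g. The lengths in the last column have residues 0, 1, ℓ, ℓ+1, ℓ+2 modulo k, and these residues are distinct because ℓ ≥ 2. Those with residue 0 or 1 lie in no B_j, and the others lie in B_q ∪ … ∪ B_{g−1}. Finally, lengths in the last column with the same residue have different quotients by k. Indeed, the values of s are distinct and odd, and when the second row is present, g−1 = 2q−2 is even and exceeds every s in use.

The widths in the three rows are (2q−j)k−1, gk and (g+1)k−1. So each P_j has width at most gk, and also at most 2qk−1 < N/2.

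**Lemma 3.** *Let D be a (q(k−1)−η)-regular digraph that uses no length occurring in P_0, …, P_{q−1}. Suppose every arc of D of length at most gk is forward. Then D, the translates of the P_j, and the edges at ∞ (if η = 1) can together be partitioned into k-suns.*

*Proof.* If η = 1, attach ∞ as a leaf to the vertex t of P_0+t, for each t ∈ ℤ_N. Each vertex of ℤ_N is now bare in exactly q(k−1)−η of the partial suns. It remains to check condition 2 of Lemma 1.

Suppose D has an arc x+t → y+t, where x is a bare vertex of P_j and y is a vertex of P_j. Its length |y−x| is at most gk, so the arc is forward, and y > x ≥ 0. The apex and the leaf of P_j are negative, so both x and y lie on W_j. Therefore y−x ∈ {1} ∪ B_0 ∪ B_j.

All these lengths occur in the P_i: the length 1 is that of the pendant edge of P_{q−1}, for which s = 1. This contradicts the hypothesis on D. ∎

### Completing the proof

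Now let v ≥ 6k. If q = 1, then 4r ≥ 2k−1, so r ≥ ℓ+1. Thus for every q the width (g+1)k−1 of C is at most 2M−1 < N/2. Call a length *free* if it occurs in none of P_0, …, P_{q−1}, C. The number of free lengths is

$$2M-\eta-q(k+1)-k=q(k-1)-\eta-k+2r. \tag{1}$$

**Step 1.** *There is a set R of r free lengths, none of which is a distance between two vertices of C.*

If q ≥ 2, take R = [2qk, 2qk+r−1]. These lengths exceed the width of every base graph.

If q = 1, then every length that is not free, and every distance between vertices of C, lies in [1, k+ℓ+1] ∪ B_2. This leaves

$$(2M-1)-(k+\ell+1)-(k-2)=2r-\ell\ge r$$

suitable lengths in [1, 2M−1].

**Step 2.** The vertices of C are congruent modulo k to 0, 1, …, k−1 in some order, so Lemma 2 provides a set T. Apply Lemma 1, with d = r, to the cycles C+t (t ∈ T) and the forward arcs with lengths in R. Condition 2 holds by Step 1. So these edges are partitioned into suns.

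**Step 3.** Orient C cyclically so that it contains

$$0\to(g-1)k+\ell\to gk+\ell+1 .$$

These two arcs are forward. Its other arcs have lengths in B_g, which exceed gk. Let D consist of the oriented cycles C+t with t ∉ T, together with the forward arcs of all free lengths outside R. By Lemma 2 and (1), D is regular of degree

$$(k-r)+\bigl(q(k-1)-\eta-k+r\bigr)=q(k-1)-\eta .$$

Lemma 3 now partitions all edges not used in Step 2 into suns. ∎

**Example.** Let k = 5 and v = 45, so q = 2, r = 1 and g = 3. Then P_0 is the cycle (−11, 0, 4, 1, 3) with leaf −1, P_1 is the cycle (−5, 0, 9, 1, 8) with leaf −4, and C = (12, 0, 19, 1, 18). The free lengths are 15, 16, 20, 21, 22. We take R = {20} and T = 5ℤ_45, and obtain 45+45+9 = 99 suns.

## 4. The case k = 3

This case is known [3], but the same lemmas quickly give every admissible v ≥ 12.

It suffices to find edge-disjoint triangles on ℤ_N that cover each vertex M times and include N distinct translates Δ+t of some triangle Δ containing 0. Given these, attach ∞ to the vertex t of Δ+t if η = 1. The uncovered edges form a regular graph on ℤ_N of degree N−1−2M = 2(M−η). Orient it along Euler tours of its components. Triangles have no chords, so Lemma 1 applies with d = M−η.

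- For v = 12 and 13, take the translates of {0,1,3}.
- For v = 16, take the translates of {0,1,3} and the five cosets of {0,5,10} in ℤ_15.
- Otherwise M ≥ 5. Put n = ⌈M/3⌉, so that n ≥ 2 and M ≥ 2n+1. The triangles Δ_i = {0, 3n+2−i, 3n+1+i}, for i ∈ [1,n], have lengths 2i−1, 3n+2−i and 3n+1+i. These are all distinct and at most 4n+1 ≤ 2M−1. Take all translates of Δ_2, …, Δ_n. Add the translates of Δ_1 = {0, 3n+1, 3n+2} given by Lemma 2 with r = M−3(n−1).

This completes the proof of Theorem A, and hence of the reduction theorem. ∎

## 5. Proof of Theorem B

Let k = p = 2ℓ+1 be prime. An admissible v is congruent to 0 or 1 both modulo p and modulo 4. By Theorem A, only the admissible orders among

$$3p,\quad 3p+1,\quad 4p,\quad 4p+1,\quad 5p,\quad 5p+1$$

remain.

### The orders 4p, 4p+1, 5p and 5p+1

By Section 4 we may assume p ≥ 5. In the notation of Section 3 we have q = 1, and P_0 uses the lengths [1,p] ∪ {(3p+1)/2}. There are p−1−η+2r other lengths, which we call *spare*. It suffices to partition the edges of 2r spare lengths into suns, since Lemma 3 then applies to the forward arcs of the remaining spare lengths. For v = 4p and 4p+1 we have r = 0, so we are done.

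Otherwise N = 5p and r = ℓ−⌊p/4⌋. Exactly ℓ lengths are multiples of 5, and 2p are not. The length (3p+1)/2 is a multiple of 5 only if p ≡ 3 (mod 5). Hence P_0 uses at most ⌊(p+2)/5⌋ ≤ ⌊p/4⌋ multiples of 5, and at most p+1 other lengths. We can therefore choose r disjoint pairs (d,e) of spare lengths with 5 | d and 5 ∤ e.

For each pair, the edges of length d form five p-cycles, one on each coset of 5ℤ_N. Attach the leaf x+e to each vertex x. This gives five suns that cover exactly the edges of lengths d and e.

### The orders 3p and 3p+1

Here we use different coordinates. Take three *layers* {x_i : x ∈ ℤ_p}, for i = 0, 1, 2, together with ∞ if v = 3p+1. Let ℤ_p act by translation, fixing ∞. The edge orbits are as follows.

- Each layer contains ℓ *pure* orbits, and each of these is a p-cycle.
- Between layers i < j there are p *mixed* orbits of *type ij*, and each is a perfect matching. The orbit of x_i y_j is determined by its *difference* x−y.
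- If ∞ is present, its edges form three orbits, one for each layer.

A pure orbit together with a mixed orbit meeting its layer is a p-sun. We take the translates of one sun S, and then pair off the remaining orbits in this way.

If v = 3p, then ℓ is odd. Put z = 0_2, z′ = 0_0 and h = (ℓ−1)/2.

If v = 3p+1, then ℓ is even. Assume for now that p ≠ 5, and put z = ∞, z′ = 0_2 and h = (ℓ−4)/2.

Let S have the cycle

$$\bigl(z,\ 1_0,\ (-1)_1,\ 2_0,\ (-2)_1,\ \dots,\ \ell_0,\ (-\ell)_1\bigr).$$

The leaf at z is z′. For u ∈ [1,ℓ], the leaf at (−u)_1 is u_2. The leaf at u_0 is (−u)_0 if u ≤ h, and (−u)_2 if u > h. These 2p vertices are distinct.

The h pure edges of S lie in different orbits of layer 0. If z = ∞, it has one neighbour in each layer. The mixed differences of S are as follows.

| type | edges avoiding z | edges at z (v = 3p) | orbits left (v = 3p) | orbits left (v = 3p+1) |
|---|---|---|---|---|
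| 01 | 2, 3, …, p−1 | none | 2 | 2 |
| 02 | 2u for h < u ≤ ℓ | 0, 1 | ℓ+h−1 | ℓ+h+1 |
| 12 | −2u for 1 ≤ u ≤ ℓ | −ℓ | ℓ | ℓ+1 |

No difference is repeated within a row; in the last row this uses that ℓ is odd when v = 3p. So the p translates of S are edge-disjoint, and they cover all edges at ∞.

In both cases 3ℓ−h mixed orbits are left. The numbers of pure orbits left in layers 0, 1, 2 are ℓ−h, ℓ, ℓ, which have the same total. Pair the pure orbits of layer 0 with one orbit of type 01 and ℓ−h−1 orbits of type 02. Pair those of layer 1 with the other orbit of type 01 and ℓ−1 orbits of type 12. The remaining ℓ mixed orbits all meet layer 2, and we pair them with its pure orbits.

Finally, let p = 5 and v = 16. Take the translates of S with z = ∞, z′ = 0_2 and h = 0. Add the translates of the sun with cycle (0_0, 1_0, 1_1, 2_1, 2_2) and respective leaves 4_1, 3_0, 3_1, 3_2, 2_0. What remains is the two pure orbits of layer 2, the orbit of type 02 with difference 1, and the orbit of type 12 with difference 2. These pair off into two suns. ∎
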